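\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wt}{\widetilde}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\sme}{\stackrel{\textup{SME}}{\thicksim}}
\newcommand{\dee}{\stackrel{\Delta}{\thicksim}}

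\begin{document}

\title[Morita equivalence of tensor algebras]{Morita equivalence of tensor algebras passes back to the C*-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eleftherakis, Kakariadis and Katsoulis proved that strong Morita equivalence passes from C*-correspondences to their tensor algebras.
We prove the converse for all non-degenerate C*-correspondences.
This settles the rigidity problem of Muhly and Solel, who had treated the aperiodic case.
It follows that strong Morita equivalence and strong $\Delta$-equivalence agree on tensor algebras, and that both amount to stable isomorphism when the coefficient algebras are $\sigma$-unital.
As an application of the method we show that two arbitrary C*-correspondences are unitarily equivalent if and only if their tensor algebras are isometrically isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

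Rieffel's strong Morita equivalence of C*-algebras \cite{Rie74} has two established extensions to nonselfadjoint operator algebras.
The relation $\sme$ of Blecher, Muhly and Paulsen \cite{BMP00} asks for a pair of mutually inverse operator bimodules.
The relation $\dee$ of Eleftherakis \cite{Ele16} asks that the equivalence be implemented by a ternary ring of operators (TRO).
For approximately unital algebras the second implies the first, and the converse fails even for unital algebras; see \cite[Example 8.2]{BMP00} and \cite{Ele16}.

Muhly and Solel \cite{MS00} defined strong Morita equivalence for C*-correspondences and initiated the study of the following problem.
\begin{quote}
\textbf{Rigidity problem.}
Are two C*-correspondences $E$ and $F$ strongly Morita equivalent exactly when their tensor algebras $\T_E^+$ and $\T_F^+$ are?
\end{quote}
They showed that $E \sme F$ implies $\T_E^+ \sme \T_F^+$ for injective correspondences, and they obtained the converse for aperiodic ones.
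Eleftherakis, Kakariadis and Katsoulis \cite[Theorem 4.4]{EKK17} removed injectivity from the forward direction and strengthened its conclusion to $\T_E^+ \dee \T_F^+$.
Their converse \cite[Corollary 5.4]{EKK17} still requires aperiodicity, which already excludes the disc algebra.

The companion \emph{isomorphism problem} asks whether $\T_E^+$ determines $E$ up to unitary equivalence.
Beyond the aperiodic case it has been solved for particular classes, e.g.\ in \cite{DK14, Dor18, KK14}, and for graded isomorphisms; see \cite{DEG20}.
The closest work to ours is that of Katsoulis and Ramsey \cite{KR22}.
They solve it for completely isometric isomorphisms when the correspondences come from finitely many unital endomorphisms, and they point to the general case as open.
Stable isomorphisms have been classified for graph algebras \cite{DEG20, KKL} and, recently, for semicrossed products of commutative C*-algebras \cite{KMWY}.

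In this paper we solve both problems.
For all non-degenerate C*-correspondences we prove that
\[
E \sme F \iff \T_E^+ \dee \T_F^+ \iff \T_E^+ \sme \T_F^+
\]
(Theorem \ref{T: main}).
No aperiodicity, injectivity, properness or countability is assumed.
Non-degeneracy is intrinsic to the question, since $\T_E^+$ has an approximate identity only when $E$ is non-degenerate.
For arbitrary C*-correspondences, degenerate or not, we prove that an isometric isomorphism of the tensor algebras yields a unitary equivalence (Theorem \ref{T: iso}).
Complete isometry is not needed.
The classification up to stable isomorphism follows (Corollary \ref{C: stable}).

The difficulty is that an equivalence need not respect the gradings.
Katsoulis and Ramsey restore the grading by a M\"obius automorphism, of the kind studied by Muhly and Solel \cite{MS08}, after showing that its parameter is a strict contraction.
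In general the parameter is only given in the bidual of $E$, and it may have norm one.
For a Morita equivalence there is an earlier obstacle: it is not clear that the coefficient algebras $A$ and $B$ are equivalent at all.

We work instead with the ideal $\J$ of $\T_E^+$ that corresponds to the elements of $\T_F^+$ with zero constant term.
In Section \ref{S: ret} we compute $\J/\overline{\J^2}$ whenever $\J$ is the kernel of a contractive retraction onto $A$, and we give a criterion for this bimodule to be $E$.
Here a regularized form of the M\"obius calculation of \cite{KR22} gives one of the two inequalities.
In Section \ref{S: sme} we show that every strong Morita equivalence produces such a retraction, together with an $A$-$B$-imprimitivity bimodule $M$ for which $\J/\overline{\J^2} \simeq M \otimes_B F \otimes_B M^*$.

\section{Preliminaries}

Our references are \cite{BLM04} for operator algebras and \cite{Kat04, Lan95, MS98} for Hilbert modules and C*-correspondences.
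We write $[S]$ for the norm-closed linear span of $S$ and $\bB(H)$ for the bounded operators on $H$.
Linear maps are applied to matrices entrywise.

\subsection{C*-correspondences}

Let $E$ be a C*-correspondence over $A$.
We identify $A$ and $E$ with their copies in the Toeplitz-Pimsner algebra $\T_E$.
Thus the module actions are products and $\sca{\xi,\eta} = \xi^*\eta$.
We call $E$ \emph{non-degenerate} if $[AE] = E$.
The \emph{tensor algebra} $\T_E^+$ is the closed algebra generated by $A$ and $E$.

Write $\A = \T_E^+$, and let $P_n$ be the $n$-th Fourier coefficient map of the gauge action on $\T_E$.
These maps are completely contractive $A$-bimodule maps.
The map $P_0 \colon \A \to A$ is a homomorphism, $P_1(\A) = E$, and $P_n(\A^*) = 0$ for $n \geq 1$.
Set
\[
\A_n = \{ f \in \A \mid P_k(f) = 0 \text{ for } k < n \}.
\]
Fej\'er's theorem gives $\A_n = [(\A_1)^n]$, $\bigcap_n \A_n = 0$ and $\A \cap \A^* = A$.
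The map $P_1$ induces an isometric bimodule isomorphism $\A_1/\A_2 \simeq E$.
If $E$ is non-degenerate then an approximate unit of $A$ is a contractive approximate identity (c.a.i.) for $\A$.
Conversely, the identity $P_1(f\xi) = P_0(f)\xi$ shows that $E$ is non-degenerate if $\A$ has a c.a.i.
For a second correspondence $F$ over $B$ we write $\B = \T_F^+$, and use $\B_n$ and $P_n$ in the same way.

The correspondences $E$ and $F$ are \emph{unitarily equivalent} if, after identifying $A$ with $B$ by some $*$-isomorphism, there is a bimodule map of $E$ onto $F$ that preserves inner products.
They are \emph{strongly Morita equivalent} if there is an $A$-$B$-imprimitivity bimodule $M$ such that
\[
E \otimes_A M \simeq M \otimes_B F \qand M^* \otimes_A E \simeq F \otimes_B M^*.
\]
For non-degenerate correspondences this amounts to $E \simeq M \otimes_B F \otimes_B M^*$.

\subsection{Representations}

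A \emph{covariant pair} $(\sigma, T)$ of $E$ on $K$ consists of a $*$-representation $\sigma \colon A \to \bB(K)$ and a linear map $T \colon E \to \bB(K)$ such that $T(a \xi a') = \sigma(a) T(\xi) \sigma(a')$ and
\[
\wt T \colon E \otimes_\sigma K \to K : \xi \otimes k \mapsto T(\xi) k
\]
is a contraction.
Restriction to $A$ and $E$ is a bijection from the completely contractive representations $\pi$ of $\A$ onto the covariant pairs \cite[Lemma 3.5, Theorem 3.10]{MS98}.

Let $\lambda$ be the representation of $\T_E$ by creation operators on the space $\F(K) = K \oplus \bigoplus_{n \geq 1} E^{\otimes n} \otimes_\sigma K$, and put $\Delta = (1 - \wt T \wt T^*)^{1/2}$.
The \emph{Poisson kernel} \cite{MS09, Pop99} is the contraction $\Pi \colon K \to \F(K)$ determined by
\[
\Pi^*(\xi_1 \otimes \dots \otimes \xi_n \otimes k) = T(\xi_1) \cdots T(\xi_n) \Delta k, \qquad n \geq 0.
\]
Indeed, if $\wt T_n \colon E^{\otimes n} \otimes K \to K$ is the $n$-fold product map, then a telescoping sum gives $\Pi^*\Pi = 1 - \text{sot-}\lim_n \wt T_n \wt T_n^*$.
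By construction
\begin{equation}\label{eq: poisson}
\pi(f) \Pi^* = \Pi^* \lambda(f) \quad \text{for all } f \in \A.
\end{equation}
For $0<r<1$ the Poisson kernel of $(\sigma, rT)$ is an isometry.
Letting $r \to 1$ shows directly that every covariant pair gives a completely contractive representation, with no assumption on $\sigma$ or on the left action.

\subsection{Strong Morita equivalence for operator algebras}\label{Ss: context}

Two operator algebras $\A$ and $\B$ are \emph{strongly $\Delta$-equivalent} if, in suitable completely isometric representations, $\A = [M \B M^*]$ and $\B = [M^* \A M]$ for a TRO $M$.

We use strong Morita equivalence in the following concrete form \cite[Chapters 3 and 5]{BMP00}.
If $\A$ and $\B$ have c.a.i.'s and $\A \sme \B$, then they are, completely isometrically, the diagonal corners of a \emph{linking algebra}
\[
\fL = \begin{bmatrix} \A & X \\ Y & \B \end{bmatrix} \subseteq \bB(K_0 \oplus H_0),
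\]
where
\[
[XY] = \A, \quad [YX] = \B, \quad [\A X] = X = [X\B], \quad [\B Y] = Y = [Y\A].
\]
Moreover there are nets of finite contractive rows $x_i$ over $X$ and finite contractive columns $y_i$ over $Y$ such that
\[
e_i := x_i y_i \quad \text{is a c.a.i. for } \A.
\]
The same holds with $(\A, X)$ and $(\B, Y)$ interchanged, so each statement below has a symmetric version.

By a \emph{representation of $\fL$} we mean a completely contractive homomorphism $\pi \colon \fL \to \bB(K \oplus H)$ that respects the four corners and satisfies $[\pi(X)H] = K$ and $[\pi(Y)K] = H$.
The next two lemmas belong to the Morita theory of \cite{BMP00}; see also \cite{Ble01}.
We prove them in the form that we need.

\begin{lemma}\label{L: adjoints}
In any representation of $\fL$, which we suppress from the notation, the following hold.
\begin{enumerate}[\upshape (i)]
\item $\| a (x_i - y_i^*) \| \to 0$ for every $a \in \A$.
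\item If $[\B]$ is selfadjoint then $[Y] = [X]^*$. Hence $[X]$ is a TRO and $[\A]$ is selfadjoint.
\item If a closed subspace $N \subseteq H$ is invariant for $\B$ and $[XN]$ reduces $\A$, then $N$ reduces $\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $2 - e_i - e_i^*$ dominates each of
\[
(x_i^* - y_i)^*(x_i^* - y_i), \qquad (1 - e_i)^*(1 - e_i), \qquad (1 - e_i)(1 - e_i)^*.
\]
Thus for an operator $w$ the conditions $e_i w \to w$ and $e_i^* w \to w$ in norm are equivalent, and they imply $(x_i^* - y_i) w \to 0$.
Taking $w = a^*$ gives (i).
Taking $w = x \in X$ and $w = y^* \in Y^*$ gives
\[
x^* = \lim_i x^* x_i y_i = \lim_i (y_i x)^* y_i
\qand
y^* = \lim_i x_i y_i y^* = \lim_i x_i (y x_i)^*.
\]
Hence $X^* \subseteq [\B^* Y]$ and $Y^* \subseteq [X \B^*]$, which proves (ii).
By symmetry $Y^* \subseteq [\A^* X]$ and $X^* \subseteq [Y \A^*]$.
In the situation of (iii) we get $Y^* N \subseteq [XN]$ and $X^*[XN] \subseteq [YXN] \subseteq N$.
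Since $\B^* = [X^*Y^*]$, we obtain $\B^* N \subseteq N$.
\end{proof}

\begin{lemma}\label{L: extend}
Every non-degenerate completely contractive representation $\pi_0$ of $\B$ on $H$ extends to a representation of $\fL$ on some $K \oplus H$.
The extension is unique up to a unitary that fixes $H$.
\end{lemma}

\begin{proof}
By unitization and Arveson's dilation theorem there is a $*$-representation $\kappa$ of $\bB(K_0 \oplus H_0)$, on a space containing $H$, such that $\pi_0$ is the compression of $\kappa|_\B$ to $H$.
The subspace $N_1 = [\kappa(\B)H]$ contains $H$ by non-degeneracy.
As $\pi_0$ is multiplicative, $N_2 = N_1 \ominus H$ is also invariant for $\kappa(\B)$.
Therefore the subspaces $[\kappa(X)N_j] \oplus N_j$, for $j=1,2$, are invariant for $\kappa(\fL)$.
The compression to their orthogonal difference is the required extension.

For uniqueness, any extension $\pi$ satisfies $\|k\| = \lim_i \|\pi(y_i) k\|$ for $k \in K$, since $\pi(x_i)\pi(y_i) k \to k$.
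Hence for finitely many $u_l \in X$ and $h_l \in H$ the quantity
\[
\Big\| \sum_l \pi(u_l) h_l \Big\| = \lim_i \Big\| \sum_l \pi_0(y_i u_l) h_l \Big\|
\]
depends only on $\pi_0$.
\end{proof}

\section{Retractions of tensor algebras}\label{S: ret}

In this section $E$ is an arbitrary C*-correspondence over $A$ and $\A = \T_E^+$.
We fix a \emph{retraction}, i.e.\ a contractive homomorphism $\rho \colon \A \to A$ with $\rho|_A = \id$.
Put
\[
\J = \ker \rho, \qquad Q = \J/[\J^2], \qquad \delta \colon \A \to Q : f \mapsto f - \rho(f) + [\J^2].
\]
Then $Q$ is a Banach $A$-bimodule, $\delta(A) = 0$, and $\delta(fg) = \rho(f)\delta(g) + \delta(f)\rho(g)$.
Consequently $\delta(E)$ is dense in $Q$.

We compute in the von Neumann algebra $\W = \T_E^{**}$, with unit $1$, and identify the bidual of a subspace of $\T_E$ with its weak* closure.
The module $E^{**}$ is a self-dual Hilbert $A^{**}$-module \cite[Section 8.5]{BLM04}, and $\rho^{**}$ is a contractive $A^{**}$-bimodule map on it.
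So there is a contraction $\zeta \in E^{**}$ such that
\[
\rho^{**}(\xi) = \zeta^* \xi \quad \text{for all } \xi \in E^{**}.
\]
For $a \in A^{**}$ the identity $\zeta^* a \xi = a \zeta^* \xi$ says that $a^* \zeta - \zeta a^*$ is orthogonal to $E^{**}$.
Hence $\zeta$ and $\zeta^*$ commute with $A^{**}$.
Define
\[
c = \zeta^* \zeta \in A^{**}, \qquad s = (1 - c)^{1/2}, \qquad d = (1 - \zeta\zeta^*)^{1/2}.
\]
All three commute with $A^{**}$ and with each other, and they leave $E^{**}$ invariant under left multiplication.
Moreover $c$ commutes with $\zeta$, and $d\zeta = s\zeta$.

\begin{proposition}\label{P: cotangent}
There is an isometric $A$-bimodule isomorphism
\[
V \colon Q \to [sdE] \subseteq E^{**} \quad \text{such that} \quad V\delta(\xi) = sd\xi \text{ for all } \xi \in E.
\]
If the norm and the right action of $Q$ are those of a Hilbert $A$-module, then $V$ preserves inner products.
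\end{proposition}

\begin{proof}
First we construct $V$ as a contraction.
The matrix
\[
R = \begin{bmatrix} \zeta^* & 0 \\ sd & \zeta^* \end{bmatrix}
\quad \text{satisfies} \quad
1 - RR^* = \begin{bmatrix} s^2 & -s^2 \zeta^* \\ -s^2 \zeta & s^2 \zeta\zeta^* \end{bmatrix}
= \begin{bmatrix} s \\ -s\zeta \end{bmatrix} \begin{bmatrix} s \\ -s\zeta \end{bmatrix}^* .
\]
So $R$ is a contraction, and it commutes with $a \oplus a$ for $a \in A$.
Represent $\W$ faithfully on a Hilbert space.
Then $a \mapsto a \oplus a$ and $\xi \mapsto R(\xi \oplus \xi)$ form a covariant pair.
The associated representation of $\A$ has the form
\[
f \mapsto \begin{bmatrix} \rho(f) & 0 \\ \delta_0(f) & \rho(f) \end{bmatrix},
\quad \text{where } \delta_0(A) = 0 \text{ and } \delta_0(\xi) = sd\xi.
\]
The contractive bimodule map $\delta_0$ vanishes on $\J^2$.
Hence $\delta_0 = V\delta$ for a contractive bimodule map $V \colon Q \to [sdE]$ with dense range.

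For the reverse inequality fix $\xi \in E$ and put $b = (sd\xi)^*(sd\xi) \in A^{**}$.
Let $g = \xi - \rho(\xi) = (1 - \zeta^*)\xi \in \J$, and for $0 < r < 1$ define
\[
f_r = (1 - rc)(1 - r\zeta)^{-1} g = g + r(1 - r\zeta)^{-1}(\zeta - c) g.
\]
As $\zeta - c = \zeta - \rho^{**}(\zeta) \in \J^{**}$, the last term is a product of two elements of $\J^{**}$, and so it lies in $[\J^2]^{**}$.
Thus
\begin{equation}\label{eq: fr}
f_r \in \J^{**} \qand \delta^{**}(f_r) = \delta(\xi).
\end{equation}
We claim that $f_r^* f_r \to b$ in norm as $r \to 1$.
As in \cite[Theorem 2.1]{KR22}, we use the identity
\[
(1 - r^2 c)(1 - r\zeta^*)^{-1}(1 - r\zeta)^{-1} = (1 - r\zeta)^{-1}(1 - r^2\zeta\zeta^*)(1 - r\zeta^*)^{-1},
\]
whose two sides are equal to $(1 - r\zeta)^{-1} + (1 - r\zeta^*)^{-1} - 1$.
It gives
\[
f_r^* f_r = \xi^* s_r w_r (1 - r^2 \zeta\zeta^*) w_r^* s_r \xi,
\]
where $s_r = (1 - rc)(1 - r^2c)^{-1/2}$ and
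\[
w_r = (1 - \zeta)(1 - r\zeta)^{-1} = 1 - (1 - r)\sum_{n \geq 1} r^{n-1}\zeta^n .
\]
We have $0 \leq s_r^2 - s^2 = (1-r)^2 c (1 - r^2c)^{-1} \leq 1 - r$, so $s_r \to s$ in norm.
Also $\|w_r\| \leq 2$, and $\|s\zeta^n\|^2 = \|(1 - c)c^n\| \to 0$.
Abel means of a null sequence tend to zero, so $s w_r \to s$ in norm.
Therefore $s_r w_r \to s$, and the claim follows.

The map $\delta^{**}$ is contractive on $\J^{**}$.
By \eqref{eq: fr} and the claim we get $\|\delta(\xi)\| \leq \|sd\xi\|$, so $V$ is isometric and onto.

Finally suppose that $Q$ is a Hilbert $A$-module.
We pass from norms to inner products by the device of \cite{Pas73}.
Let $\eps > 0$ and $u = \sca{\delta(\xi), \delta(\xi)}$.
Since $V$ is a contractive module map, we have $\|sd\xi (u + \eps)^{-1/2}\| \leq 1$, that is $b \leq u + \eps$.
On the other hand $\delta^{**}$ is a right $A^{**}$-module map into the Hilbert $A^{**}$-module $Q^{**}$.
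Hence
\[
\|\delta(\xi)(b + \eps)^{-1/2}\| \leq \lim_{r \to 1} \|f_r (b + \eps)^{-1/2}\| \leq 1,
\]
that is $u \leq b + \eps$.
Thus $u = b$, and polarization completes the proof.
\end{proof}

It remains to decide when $[sdE] = E$.
The second hypothesis below will be supplied by the inverse of the given equivalence.

\begin{theorem}\label{T: retract}
Let $E$ and $G$ be C*-correspondences over $A$, and let $\rho$ be a retraction of $\T_E^+$ with kernel $\J$.
Suppose that
\begin{enumerate}[\upshape (a)]
\item $\J/[\J^2]$ is isometrically isomorphic to $G$ as an $A$-bimodule; and
\item there is a bounded $A$-bimodule map $\theta \colon G \to A$ with $\rho(E) \subseteq [\theta(G)]$.
\end{enumerate}
Then there is a unitary $A$-bimodule map from $G$ onto $E$.
\end{theorem}

\begin{proof}
By (a) and Proposition \ref{P: cotangent} we may take $G = [sdE]$, with the inner product of $E^{**}$.
In particular $G^*G \subseteq A$.
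We will show that $G = E$.

Let $I = [\rho(E)]$, which is an ideal of $A$.
Fix an increasing approximate unit $(k_j)$ of the C*-algebra $[EE^*]$.
Since $\xi\eta^*\zeta = \xi\rho(\eta)^*$ for $\xi, \eta \in E$, we have $k_j\zeta \in E$.
Thus the elements
\[
c_j = \zeta^* k_j \zeta = \rho(k_j\zeta) \in I
\]
increase to $c$ in the weak* topology.
For $\xi \in E$ the elements
\[
\xi^* d c_j d \xi = \xi^* c_j \xi - \rho(\xi)^* c_j \rho(\xi) \in A
\]
therefore increase to
\[
\xi^* d c d \xi = \xi^*\xi - \rho(\xi)^*\rho(\xi) - (sd\xi)^*(sd\xi).
\]
This limit also belongs to $A$.
By Dini's theorem on the quasi-state space of $A$ the convergence is in norm, and so
\begin{equation}\label{eq: dini}
\|(c - c_j) d\xi\| \to 0 \quad \text{for all } \xi \in E.
\end{equation}
Multiplying by $s$ we see that $c_j g \to cg$ in norm for every $g \in G$.
Hence $cG \subseteq G$, and $c_j \theta(g) = \theta(c_j g)$ converges in norm to $\theta(cg)$.
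Comparing with the weak* limit gives $\theta(cg) = c\theta(g)$.
Furthermore $\|c^n s\| \to 0$, so $c^n g \to 0$ and thus $c^n\theta(g) \to 0$.
By (b) we conclude that
\begin{equation}\label{eq: onI}
\lim_j \|(c - c_j) a\| = 0 \qand \lim_n \|c^n a\| = 0 \quad \text{for all } a \in I.
\end{equation}

For $a \in I$ we now have
\[
\|\zeta a - k_j \zeta a\|^2 \leq \|a^*(c - c_j)a\| \to 0,
\]
so $\zeta I \subseteq E$.
Hence $\zeta\zeta^* E = \zeta\rho(E) \subseteq E$, and therefore $dE \subseteq E$.
By \eqref{eq: onI} we have $(\zeta\zeta^*)^{n+1}\xi = \zeta c^n \rho(\xi) \to 0$ for $\xi \in E$.
It follows that
\[
\xi = \lim_n \, d^2 \sum_{l=0}^n (\zeta\zeta^*)^l \xi \in [dE],
\]
and so $[dE] = E$.

Now \eqref{eq: dini} shows that $c\xi = \lim_j c_j \xi \in [IE]$ for every $\xi \in E$.
In particular $sE \subseteq E$, and $c^n \xi \to 0$ by \eqref{eq: onI}.
Thus $\xi = \lim_n s^2\sum_{l=0}^n c^l \xi \in [sE]$, and so $[sE] = E$.
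We conclude that $G = [sdE] = E$.
\end{proof}

\begin{remark}\label{R: examples}
Hypothesis (b) cannot be omitted.
For $A = E = C[0,1]$ and $\rho(\xi)(t) = t\xi(t)$, Proposition \ref{P: cotangent} gives $\J/[\J^2] \simeq C_0[0,1)$.
On the other hand (a) and (b) do not force $\|\zeta\| < 1$ or $\zeta \in E$.
For $A = E = C_0[0,1)$ the tensor algebra consists of the $C_0$-functions from $[0,1)$ to the disc algebra.
Composition with $z \mapsto (z + t)/(1 + tz)$ over the point $t$ is an automorphism $\Phi$, and for $\rho = P_0 \Phi$ we have $\zeta \notin E$ and $\|\zeta\| = 1$.
\end{remark}

\section{Strong Morita equivalence of tensor algebras}\label{S: sme}

Let $E$ and $F$ be non-degenerate C*-correspondences over $A$ and $B$.
Until Theorem \ref{T: main} we assume that $\A = \T_E^+$ and $\B = \T_F^+$ are strongly Morita equivalent, and we keep the notation of Subsection \ref{Ss: context}.
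Consider the ideals
\[
\J = [X \B_1 Y] \subseteq \A \qand \J' = [Y \A_1 X] \subseteq \B.
\]
Then $\B_1 = [Y \J X]$, $\A_1 = [X \J' Y]$ and $[\J^n] = [X \B_n Y]$.

Represent $\T_F$ faithfully and non-degenerately on a Hilbert space.
By Lemma \ref{L: extend}, the homomorphism $P_0 \colon \B \to B \subseteq \T_F$ extends to a representation $q$ of $\fL$.
Put
\[
M = [q(X)] \qand D = [q(\A)].
\]

\begin{lemma}\label{L: D}
The algebra $D$ is a C*-algebra, and $M$ is a $D$-$B$-imprimitivity bimodule with $M^* = [q(Y)]$.
The kernel of $q|_\A$ is $\J$, and $q|_A$ is an injective $*$-homomorphism.
\end{lemma}

\begin{proof}
The first sentence follows from Lemma \ref{L: adjoints}(ii).
Clearly $q(\J) = 0$.
If $f \in \A$ and $q(f) = 0$ then $YfX \subseteq \B_1$, so $f = \lim_i e_i f e_i \in \J$.
A contractive homomorphism between C*-algebras is a $*$-homomorphism.
The kernel $A \cap \J$ of $q|_A$ is a C*-algebra, so it is contained in $[\J^n]$ for every $n$.
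Hence $Y (A \cap \J) X \subseteq \bigcap_n \B_n = 0$, and so $A \cap \J = 0$.
\end{proof}

Our next goal is to show that $q(A) = D$.
The first step says that the representations of $\A$ that annihilate $\J$ are completely non-coisometric in the sense of \cite{MS04}.

\begin{proposition}\label{P: cnc}
Let $\pi$ be a representation of $\fL$ on $K \oplus H$ with $\pi(\B_1) = 0$.
Then the Poisson kernel of $\pi|_\A$ is injective.
\end{proposition}

\begin{proof}
By \eqref{eq: poisson} the subspace $\ker \Pi$ is invariant for $\pi(\A)^*$.
Since $[\pi(\A)]$ is selfadjoint by Lemma \ref{L: adjoints}(ii), it is reducing.
The operator $\Delta$ vanishes on it.
Restrict $\pi$ to $\ker\Pi \oplus [\pi(Y)\ker\Pi]$.
We may then assume that $\wt T$ is a coisometry, where $T = \pi|_E$, and we have to show that $K = 0$.

By the symmetric version of Lemma \ref{L: D} there is a completely contractive homomorphism from $\B$ to a C*-algebra that annihilates $\J'$ and is faithful on $B$.
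Representations of a C*-subalgebra extend to the ambient C*-algebra after enlarging the space \cite[Proposition 4.1.8]{Ped79}.
So there is a non-degenerate completely contractive representation $\pi_1$ of $\B$ on some $H_1 \supseteq H$ such that $\pi_1(\J') = 0$, the subspace $H$ reduces $\pi_1(B)$, and $\pi_1(b)|_H = \pi(b)$ for $b \in B$.
Let $p \colon H_1 \to H$ be the orthogonal projection.
The formulas
\[
b \mapsto \begin{bmatrix} \pi(b) & 0 \\ 0 & \pi_1(b) \end{bmatrix}
\qand
\eta \mapsto \begin{bmatrix} 0 & p\,\pi_1(\eta) \\ 0 & 0 \end{bmatrix}
\]
define a covariant pair of $F$ on $H \oplus H_1$.
Extend the associated representation of $\B$ to a representation $\pi_2$ of $\fL$ on $K_2 \oplus (H \oplus H_1)$, and let $T_2 = \pi_2|_E$.

The first summand $H$ is invariant for $\pi_2(\B)$, and $\B$ acts there by $\pi$.
Put $K' = [\pi_2(X)H]$.
By the uniqueness in Lemma \ref{L: extend}, the restriction of $\pi_2$ to $K' \oplus H$ is unitarily equivalent to $\pi$.
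Hence $\wt T_2$ restricts to a coisometry from $E \otimes K'$ onto $K'$.
As $\wt T_2$ is a contraction, this forces $\wt T_2^* K' \subseteq E \otimes K'$.
Thus $K_2 \ominus K'$ is invariant for $T_2(E)$, and $K'$ reduces $\pi_2(\A)$.
By Lemma \ref{L: adjoints}(iii), $H$ reduces $\pi_2(\B)$.
This means that $p\,\pi_1(F) = 0$, and so $p\,\pi_1(\B_1) = 0$.

For $f \in \J'$ we now get
\[
\pi(f) = \pi(P_0 f) = p\,\pi_1(P_0 f)|_H = p\,\pi_1(f)|_H = 0.
\]
Since $\A_1 = [X\J'Y]$, it follows that $\pi(\A_1) = 0$.
So the coisometry $\wt T$ is zero, and $K = 0$.
\end{proof}

\begin{proposition}\label{P: onto}
The map $q|_A$ is a $*$-isomorphism of $A$ onto $D$.
\end{proposition}

\begin{proof}
Only surjectivity remains to be shown.
Fix $z \in D$ and a positive contraction $a \in A$.
The matrices $b_i = q(y_i)\, z\, q(x_i)$ have entries in $B$ and norm at most $\|z\|$.
Define bounded nets in $\A$ by
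\[
f_i = a x_i b_i y_i a \qand g_i = a x_i b_i^* y_i a.
\]
Then $q(f_i) = q(ae_i)\, z\, q(e_i a) \to q(a) z q(a)$ in norm.

By Lemma \ref{L: extend} there is a representation of $\fL$ in which $\A$ acts through a faithful representation of $\T_E$.
Computing there and using Lemma \ref{L: adjoints}(i), we obtain
\[
\|f_i - g_i^*\|_{\T_E} = \|a x_i b_i y_i a - a y_i^* b_i x_i^* a\| \leq 2\|z\| \, \|a(x_i - y_i^*)\| \to 0.
\]
Hence $P_n(f_i) = P_n(f_i - g_i^*) \to 0$ for every $n \geq 1$.
So $h_i = f_i - P_0(f_i)$ is a bounded net in $\A$, each of whose Fourier coefficients tends to zero.

Compose $q|_\A$ with the universal representation of $D$, and extend the result to a representation $\pi$ of $\fL$.
It annihilates $\J$, and hence also $\B_1$.
Let $\lambda$ and $\Pi$ be associated with $\pi|_\A$.
The entries of $\lambda(h_i)$ between two fixed summands of $\F(K)$ depend on a single Fourier coefficient of $h_i$.
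Therefore $\lambda(h_i) \to 0$ in the weak operator topology, and by \eqref{eq: poisson} so does $\pi(h_i)\Pi^*$.
By Proposition \ref{P: cnc} the range of $\Pi^*$ is dense, so $\pi(h_i) \to 0$ in the weak operator topology.
Since we used the universal representation, this says that $q(h_i) \to 0$ weakly in $D$.

Thus $q(a) z q(a)$ is the weak limit of the net $q(P_0 f_i)$ in $q(A)$.
The subspace $q(A)$ is norm-closed, hence weakly closed, and so $q(a) z q(a) \in q(A)$.
Letting $a$ run through an approximate unit of $A$ gives $z \in q(A)$.
\end{proof}

From now on we identify $D$ with $A$.
Then $M$ is an $A$-$B$-imprimitivity bimodule, and $\rho = q|_\A$ is a retraction of $\A$ with kernel $\J$.
By symmetry there is a completely contractive retraction $\rho' \colon \B \to B$ with kernel $\J'$.
Recall that $\T_F$ acts on the initial space of $M$, so we can form
\[
G = [M F M^*].
\]
This is a C*-correspondence over $A$ with inner product $\sca{g, g'} = g^*g'$.
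The map $m \otimes \eta \otimes n^* \mapsto m \eta n^*$ is a unitary bimodule map from $M \otimes_B F \otimes_B M^*$ onto $G$.

\begin{proposition}\label{P: ab}
The retraction $\rho$ and the correspondence $G$ satisfy hypotheses \textup{(a)} and \textup{(b)} of Theorem \ref{T: retract}.
\end{proposition}

\begin{proof}
For (a), define contractions $\Lambda_i \colon \J \to G$ by
\[
\Lambda_i(f) = q(x_i)\, P_1(y_i f x_i)\, q(y_i).
\]
For $b \in \B_1$ and $b', b'' \in \B$ we have $P_1(b' b b'') = q(b') P_1(b) q(b'')$.
Hence for $x \in X$ and $y \in Y$ we get
\[
\Lambda_i(xby) = q(e_i x) P_1(b) q(y e_i) \to q(x) P_1(b) q(y).
\]
So the $\Lambda_i$ converge pointwise to a contractive $A$-bimodule map $\Lambda \colon \J \to G$.
It has dense range and it vanishes on $[\J^2] = [X\B_2Y]$.
Checking on the elements $xby$ shows that
\[
P_1(y_i f x_i) = q(y_i) \Lambda(f) q(x_i) \quad \text{for all } f \in \J.
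\]
Regard $P_1(y_i f x_i)$ as a matrix over $\B$.
It differs from $y_i f x_i$ by a matrix over $\B_2$, so $e_i f e_i - x_i P_1(y_i f x_i) y_i \in [\J^2]$.
Therefore
\[
\|f + [\J^2]\| = \lim_i \|e_i f e_i + [\J^2]\| \leq \sup_i \|P_1(y_i f x_i)\| \leq \|\Lambda(f)\|.
\]
Thus $\Lambda$ induces an isometry of $\J/[\J^2]$ onto $G$.

For (b), note that $M^* G M \subseteq F$, and define contractions $\theta_i \colon G \to A$ by
\[
\theta_i(g) = q(x_i)\, \rho'\big(q(y_i)\, g\, q(x_i)\big)\, q(y_i).
\]
As above they converge pointwise to a bimodule map $\theta$, which satisfies $\theta(m \eta n^*) = m \rho'(\eta) n^*$ for $m, n \in M$ and $\eta \in F$.
So $[\theta(G)] = [M I' M^*]$ for the ideal $I' = [\rho'(F)]$ of $B$.
For $f \in \J'$ we have
\[
P_0(f) = -\rho'(f - P_0(f)) \in \rho'(\B_1) \subseteq I'.
\]
If $\xi \in E$, $x \in X$ and $y \in Y$, then $y \xi x \in \J'$, and so $q(y)\rho(\xi)q(x) = P_0(y\xi x) \in I'$.
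Hence $M^*\rho(\xi)M \subseteq I'$, and
\[
\rho(\xi) \in [MM^* \rho(\xi) MM^*] \subseteq [M I' M^*] = [\theta(G)]. \qedhere
\]
\end{proof}

\begin{theorem}\label{T: main}
Let $E$ and $F$ be non-degenerate C*-correspondences over $A$ and $B$.
The following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $E$ and $F$ are strongly Morita equivalent;
\item $\T_E^+$ and $\T_F^+$ are strongly $\Delta$-equivalent;
\item $\T_E^+$ and $\T_F^+$ are strongly Morita equivalent in the sense of Blecher, Muhly and Paulsen.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is \cite[Theorem 4.4]{EKK17}, and (ii)$\Rightarrow$(iii) holds for all operator algebras with c.a.i.'s \cite{Ele16}.
Assume (iii).
Proposition \ref{P: onto} provides the $A$-$B$-imprimitivity bimodule $M$.
Proposition \ref{P: ab} and Theorem \ref{T: retract} then give $E \simeq G \simeq M \otimes_B F \otimes_B M^*$, which is (i).
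\end{proof}

\begin{remark}
By \cite[Theorem 4.4]{EKK17}, item (i) makes the Toeplitz-Pimsner algebras strongly Morita equivalent, and likewise the corresponding relative Cuntz-Pimsner algebras for ideals inside Katsura's ideal.
All these equivalences therefore follow from item (iii) alone.
\end{remark}

\section{Applications}

\subsection{Isometric isomorphism}

Theorem \ref{T: retract} requires neither non-degeneracy nor matrix norms.
This leads to the following solution of the isomorphism problem.
It contains \cite[Theorem 2.6]{KR22}, and it answers the question on isometric isomorphisms in \cite[Problem 3]{Kat16}.

\begin{theorem}\label{T: iso}
Let $E$ and $F$ be arbitrary C*-correspondences over $A$ and $B$.
The following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $E$ and $F$ are unitarily equivalent;
\item $\T_E^+$ and $\T_F^+$ are completely isometrically isomorphic;
\item $\T_E^+$ and $\T_F^+$ are isometrically isomorphic.
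\end{enumerate}
\end{theorem}

\begin{proof}
Only (iii)$\Rightarrow$(i) needs proof.
Let $\Phi \colon \A \to \B$ be an isometric isomorphism.
The restriction $\Phi|_A$ is a $*$-homomorphism into $\T_F$, so its range lies in $\B \cap \B^* = B$.
The same applies to $\Phi^{-1}$.
Thus we may assume that $A = B$ and $\Phi|_A = \id$.

Consider the retractions $\rho = P_0 \Phi$ of $\A$ and $\rho' = P_0\Phi^{-1}$ of $\B$.
The kernel of $\rho$ is $\J = \Phi^{-1}(\B_1)$.
Hence $\J/[\J^2] \simeq \B_1/\B_2 \simeq F$ isometrically as $A$-bimodules.
Let $\theta = \rho'|_F$.
For $\xi \in E$ we have $\rho(\xi) - \Phi(\xi) \in \B_1$ and $\rho'(\Phi(\xi)) = 0$, so
\[
\rho(\xi) = \rho'\big(\rho(\xi) - \Phi(\xi)\big) \in \rho'(\B_1) \subseteq [\theta(F)].
\]
Theorem \ref{T: retract} now applies with $G = F$.
\end{proof}

One cannot replace isometric by bounded isomorphisms in Theorem \ref{T: iso}, since the two notions differ for tensor algebras of weighted partial systems \cite{Dor18}.

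\subsection{Stable isomorphism}

Let $\K$ be the compact operators on $\ell^2$.
The exterior tensor product $E \otimes \K$ is a C*-correspondence over $A \otimes \K$.

\begin{corollary}\label{C: stable}
Let $E$ and $F$ be C*-correspondences over $A$ and $B$.
Then $\T_E^+ \otimes \K$ and $\T_F^+ \otimes \K$ are (completely) isometrically isomorphic if and only if $E \otimes \K$ and $F \otimes \K$ are unitarily equivalent.
If $E$ and $F$ are non-degenerate and $A$ and $B$ are $\sigma$-unital, then this is equivalent to each item of Theorem \ref{T: main}.
\end{corollary}

\begin{proof}
The Fock module of $E \otimes \K$ is the exterior tensor product of the Fock module of $E$ with $\K$.
Hence $\T_{E \otimes \K}^+ \simeq \T_E^+ \otimes \K$ completely isometrically, and Theorem \ref{T: iso} gives the first assertion.
By \cite[Propositions 3.1 and 5.2]{EKK17}, non-degenerate correspondences have unitarily equivalent stabilizations exactly when they are strongly Morita equivalent by a TRO $M$ with $[MM^*]$ and $[M^*M]$ both $\sigma$-unital.
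This gives the second assertion.
\end{proof}

\subsection{Semicrossed products}

Let $\alpha$ be a non-degenerate $*$-endomorphism of $A$.
Write ${}_\alpha A$ for the Hilbert module $A$ with left action given by $\alpha$.
Its tensor algebra is the semicrossed product $A \times_\alpha \bZ_+$.
In the commutative case the next result was obtained for stable isomorphisms in \cite{KMWY}.

\begin{corollary}
Let $\alpha$ and $\beta$ be non-degenerate $*$-endomorphisms of $A$ and $B$.
Then $A \times_\alpha \bZ_+ \sme B \times_\beta \bZ_+$ if and only if ${}_\alpha A \sme {}_\beta B$.
If $A$ and $B$ are commutative, this happens if and only if $\alpha$ and $\beta$ are conjugate.
\end{corollary}

\begin{proof}
The first assertion is a case of Theorem \ref{T: main}.
Suppose that $A$ and $B$ are commutative and that ${}_\alpha A \otimes_A M \simeq M \otimes_B {}_\beta B$ for an imprimitivity bimodule $M$.
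There is a $*$-isomorphism $h \colon A \to B$ with $am = m h(a)$ for $a \in A$ and $m \in M$ \cite[Proposition 5.7]{RW98}.
The left action of $a$ is right multiplication by $h(\alpha(a))$ on the first module, and by $\beta(h(a))$ on the second.
As the first module is full, we get $h\alpha = \beta h$.
The converse is clear.
\end{proof}

\end{document}
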